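\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem 1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\wi}{\mathrm{w}}

\begin{document}

\title{Homological region of few-body Ising models without cluster enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jiang, Dumer, Kovalev, and Pryadko: at low temperature and weak bond disorder, summation over homological defects leaves the limiting free energy density of a few-body Ising model unchanged. The known argument decomposes defects into irreducible codewords and enumerates them. Here a pigeonhole argument bounds the probability that a random defect contains a given bond, and one integration gives the free energy. The resulting estimate is stronger, and it also covers the boundary of the region. In addition, we prove directly, in a sharper form, the inequality of the same authors for the free and wired critical points on hyperbolic tilings.
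\end{abstract}

\maketitle

\section{Introduction}

An Ising model on a torus has four sectors, with periodic or antiperiodic boundary conditions in each direction. Keeping one sector or summing over all four gives the same limiting free energy density. This need not be so when the number of sectors grows exponentially with the volume. Such growth occurs on closed hyperbolic surfaces, and in the random-bond models which describe decoding~\cite{DKLP}, if the quantum code has a finite rate.

Jiang, Dumer, Kovalev, and Pryadko~\cite{JDKP} measured the effect of the summation by the \emph{specific homological difference} $\Delta f$. Their Theorem~1, named in their summary as the main result, gives an explicit region of low temperatures and weak disorder where the average of $\Delta f$ tends to zero. From it they deduced a high-temperature counterpart and inequalities for the singular points of the free energy. They also obtained a gap between the free and wired critical points on all regular hyperbolic tilings, extending Refs.~\onlinecite{Wu,Sch,HJL}.

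The only proof of that theorem known to us is divided among three papers. Ref.~\onlinecite{JDKP} deduces it from a finite-size lemma proved in Ref.~\onlinecite{KPDP}. There, a defect is decomposed into irreducible codewords, the trivial components are separated from the others, and the disorder average is bounded by a series over irreducible codewords. The terms of this series are estimated with the recursive enumeration algorithm of Ref.~\onlinecite{DKP}.

The proof given here needs no irreducible codewords, no enumeration, and no series. We erase a maximal trivial part of a defect and regard the remainder as a single random set. The pigeonhole principle shows that this set is unlikely to contain any given bond. Its mean size, which is the logarithmic derivative of its partition function, is therefore small, and the theorem follows by integration. Two ideas are retained from earlier work. One is the Peierls-type~\cite{Peierls} erasure of the trivial part, followed by Jensen's inequality, as in Ref.~\onlinecite{KPDP}. The other is the observation from Ref.~\onlinecite{DKP} that a violated check of weight $m$ leaves at most $m-1$ ways to continue a codeword.

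Section~\ref{sec:background} fixes the notation. In Sec.~\ref{sec:results} we state the theorem, whose complete proof is Appendix~\ref{app:proof}, and then treat hyperbolic tilings. Section~\ref{sec:discussion} contains a summary and two questions.

\section{Notations and background}
\label{sec:background}

An $r\times n$ binary matrix $\Theta$ defines an Ising model~\cite{Wegner} with $r$ spins $S_v=\pm1$, $n$ bonds $R_b=\prod_v S_v^{\Theta_{vb}}$, and the partition function
\begin{equation}
Z_{\mathbf e}(\Theta;K)=\sum_{\{S_v\}}\prod_{b=1}^n e^{K(-1)^{e_b}R_b}.
\end{equation}
The disorder bits $e_b$ are independent and equal to $1$ with probability $p$. The average over them is written $[\,\cdot\,]_p$.

Let $G$ and $H$ be binary matrices with $n$ columns and $GH^T=0$. We identify a binary vector with its support, a set of bonds. A set is \emph{closed} if it meets every row of $H$ in an even number of bonds, and \emph{trivial} if it lies in the row space $\C_G$ of $G$. Closed sets form the space $\C_H^\perp\supseteq\C_G$. The quotient has dimension $k=n-\rank G-\rank H$. The distance $d_G$ is the smallest size of a closed set which is not trivial.

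Append $k$ rows to $G$ to obtain a matrix $H^*$ with the row space $\C_H^\perp$. The specific homological difference is
\begin{equation}
\Delta f_{\mathbf e}(G,H;K)=\frac1n\ln\frac{Z_{\mathbf e}(H^*;K)}{Z_{\mathbf e}(G;K)}.
\end{equation}
It vanishes if $k=0$, so we assume $k>0$.

As the spins vary, the set $x=\{b:R_b=-1\}$ runs over the row space of $\Theta$, taking each value $2^{r-\rank\Theta}$ times. This multiplicity is the same for $G$ and $H^*$. Up to a constant factor, the Boltzmann weight of $x$ is $u(x)=\prod_{b\in x}e^{-2K(-1)^{e_b}}$. Hence
\begin{equation}
\label{eq:ratio}
e^{n\Delta f_{\mathbf e}}=\frac{\sum_{x\text{ closed}}u(x)}{\sum_{y\text{ trivial}}u(y)}\ge1.
\end{equation}
Independence of the disorder bits gives
\begin{equation}
\label{eq:sigma}
[u(x)]_p=\sigma^{|x|},\qquad \sigma\equiv(1-p)e^{-2K}+pe^{2K}.
\end{equation}

The following standard facts are needed only in Sec.~\ref{sec:hyperbolic}. With non-negative couplings, any two products of spins $A$ and $B$ obey the Griffiths-Kelly-Sherman (GKS) inequalities~\cite{GKS}, $\langle A\rangle\ge0$ and $\langle AB\rangle\ge\langle A\rangle\langle B\rangle$. In particular, $\langle A\rangle$ is non-decreasing in every coupling. For a finite subgraph $\Lambda$ of an infinite graph, $\langle\cdot\rangle^\fr_\Lambda$ is the average with all bonds outside $\Lambda$ removed, and $\langle\cdot\rangle^\wi_\Lambda$ is the average with all outside spins set to $+1$. As $\Lambda$ grows, these converge to the free and wired states $\langle\cdot\rangle^\fr$ and $\langle\cdot\rangle^\wi$, which share the symmetries of the graph. If $\langle S_i\rangle^\wi=0$ for all $i$, the two states coincide~\cite{LML}.

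\section{Results}
\label{sec:results}

\subsection{Bound for specific homological difference}

\begin{theorem}
\label{th:main}
Let $GH^T=0$, and let the rows of $H$ have weights at most $m$, where $m\ge1$. If $(m-1)\sigma\le1$, then
\begin{equation}
\label{eq:main}
0\le[\Delta f_{\mathbf e}]_p\le\frac{\sigma\,\{(m-1)\sigma\}^{d_G-1}}{d_G}\le\frac{\sigma}{d_G}.
\end{equation}
Consequently, for any sequence of such pairs $G_t,H_t$ with a fixed $m$ and $d_{G_t}\to\infty$, the average $[\Delta f_{\mathbf e}(G_t,H_t;K)]_p$ converges to zero in the region
\begin{equation}
\label{eq:region}
(m-1)\left[e^{-2K}(1-p)+e^{2K}p\right]\le1.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:proof}.

\smallskip\noindent\textsc{Remarks:} \ref{th:main}-1. Theorem~1 of Ref.~\onlinecite{JDKP} is the convergence statement with a strict inequality in Eq.~(\ref{eq:region}). Enumeration of irreducible codewords gives the middle bound in Eq.~(\ref{eq:main}) with $1-(m-1)\sigma$ in place of the denominator $d_G$. That estimate is weaker, and it diverges on the boundary of the region.

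\smallskip\noindent\ref{th:main}-2. Take $G=0$, $p=0$, and let $H$ be the incidence matrix of a cycle of length $n$. Then $m=2$, $d_G=n$, and $\Delta f_{\mathbf 0}=n^{-1}\ln(1+\sigma^n)$. Our bound, $\sigma^n/n$, is exact to leading order in $\sigma$. This example also shows that the estimate printed in Appendix~A of Ref.~\onlinecite{JDKP} has one power of $\sigma$ too many, which does not affect the theorem.

\smallskip\noindent\ref{th:main}-3. Suppose Eq.~(\ref{eq:region}) holds at $K_0>0$, and denote the corresponding value of $\sigma$ by $\sigma_0$. For $K\ge K_0$ put $\lambda=K_0/K$. Following Gallager's device~\cite{Gallager}, apply $(\sum u)^\lambda\le\sum u^\lambda$ to Eq.~(\ref{eq:peierls}) before averaging. Since $u^\lambda$ is the weight at the coupling $K_0$, the rest of the proof gives
\[
[\Delta f_{\mathbf e}(G,H;K)]_p\le\frac{K}{K_0}\,\frac{\sigma_0}{d_G}.
\]
In particular, if $0<p<1/2$ and $2(m-1)\sqrt{p(1-p)}\le1$, convergence holds for all $K\ge\frac14\ln[(1-p)/p]$. This covers the intermediate temperatures in the first open question of Ref.~\onlinecite{JDKP}.

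\subsection{Application to models on hyperbolic graphs}
\label{sec:hyperbolic}

Consider the ferromagnetic model on the $\{f,d\}$ tiling of the hyperbolic plane, with $d$ regular $f$-gons at each vertex, so that $R\equiv1-2/f-2/d>0$. Ref.~\onlinecite{JDKP} describes the critical points through the magnetization. In the free state, where $\langle S_i\rangle^\fr=0$ by symmetry, we understand this as long-range order:
\begin{align*}
K_c^\wi&=\inf\{K\ge0:\langle S_i\rangle^\wi>0\},\\
K_c^\fr&=\inf\{K\ge0:\inf\nolimits_{i,j}\langle S_iS_j\rangle^\fr>0\}.
\end{align*}

\begin{theorem}
\label{th:hyp}
For every such tiling, $K_c^\wi$ is finite and
\begin{equation}
\label{eq:gap}
K_c^\fr-K_c^\wi\ge\int_{K_c^\wi}^{K_c^\fr}(1-\tanh K)\,dK\ge R\ln2.
\end{equation}
\end{theorem}

\begin{proof}
The symmetry group of the tiling is residually finite. Hence the tiling covers a sequence of tilings of closed orientable surfaces, indexed by $t$, in which all balls of any fixed radius are embedded once $t$ is large~\cite{Siran}. Let $G_t$ and $H_t$ be their vertex-edge and face-edge incidence matrices, and write $\Delta f_t(K)=\Delta f_{\mathbf 0}(G_t,H_t;K)$. Euler's formula gives $k_t=Rn_t+2$. Closed sets are unions of cycles of the dual graph, and short cycles are contractible, so $d_{G_t}\to\infty$.

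Let $\Lambda$ be a ball centered at an edge, $\gamma$ a trail in $\Lambda$ from $i$ to $j$, and $R_\gamma=\prod_{b\in\gamma}R_b$. For large $t$, and for every copy of $\Lambda$ in the surface, GKS inequalities give
\begin{equation}
\label{eq:compare}
\langle R_\gamma\rangle_{G_t}\le\langle S_iS_j\rangle^\wi_\Lambda,\qquad
\langle R_\gamma\rangle_{H_t^*}\ge\langle S_iS_j\rangle^\fr_\Lambda.
\end{equation}
For the first inequality, freeze the spins outside $\Lambda$. For the second, set the couplings outside $\Lambda$ to zero. Every cycle in $\Lambda$ is a sum of face boundaries, so the restrictions of closed sets to $\Lambda$ are exactly the cuts of $\Lambda$. By linearity each cut occurs equally often, and we obtain the free model on $\Lambda$.

(i) \emph{A lower bound for $\Delta f_t$.} We have $\Delta f_t(0)\ge R\ln2$ and
\[
-\frac{d\Delta f_t}{dK}=\frac1{n_t}\sum_b\left(\langle R_b\rangle_{G_t}-\langle R_b\rangle_{H_t^*}\right).
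\]
Apply Eq.~(\ref{eq:compare}) to each edge and integrate. Let $t\to\infty$, and then let $\Lambda$ grow. By bounded convergence,
\[
\liminf_t\Delta f_t(K)\ge R\ln2-\int_0^K\left(\langle R_b\rangle^\wi-\langle R_b\rangle^\fr\right)dK'.
\]
The integrand vanishes for $K'<K_c^\wi$. It never exceeds $1-\tanh K'$, since a single bond already gives $\langle R_b\rangle^\fr\ge\tanh K'$. Therefore $\Delta f_t(K)\to0$ implies
\begin{equation}
\label{eq:implies}
K>K_c^\wi,\qquad\int_{K_c^\wi}^K(1-\tanh K')\,dK'\ge R\ln2.
\end{equation}
By Theorem~\ref{th:main} with $p=0$ and $m=f$, this applies at $K=\frac12\ln(f-1)$. Thus $K_c^\wi$ is finite, and Eq.~(\ref{eq:gap}) holds if $K_c^\fr=\infty$.

(ii) \emph{Long-range order implies $\Delta f_t\to0$.} Suppose that $\inf_{i,j}\langle S_iS_j\rangle^\fr=2\eta>0$. Fix an integer $L$. Take $\Lambda$ so large that $\langle S_iS_j\rangle^\fr_\Lambda\ge\eta$ for all $i,j$ within distance $2L$ of its central edge, and then take $t$ large.

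By Eq.~(\ref{eq:ratio}), $e^{-n_t\Delta f_t}$ is the probability that $x$ is trivial in the model $H_t^*$. The indicator of $\C_{G_t}$ is the mean of $R_c=(-1)^{c\cdot x}$ over $c\in\C_{G_t}^\perp$. So $e^{-n_t\Delta f_t}$ is the mean of $\langle R_c\rangle_{H_t^*}$.

Each $c$ is an edge-disjoint union of cycles. Those shorter than $L$ are sums of face boundaries and contribute factors equal to $1$. Cut the others into trails with lengths in $[L,2L)$; there are at most $n_t/L$ of these. GKS inequalities and Eq.~(\ref{eq:compare}) give $\langle R_c\rangle_{H_t^*}\ge\eta^{n_t/L}$. Hence $\Delta f_t\le L^{-1}\ln(1/\eta)$ for large $t$, and $L$ is arbitrary.

If $K_c^\fr$ is finite, Eq.~(\ref{eq:implies}) now holds for every $K>K_c^\fr$. Letting $K$ decrease to $K_c^\fr$ proves Eq.~(\ref{eq:gap}).
\end{proof}

\noindent\textsc{Remarks:} \ref{th:hyp}-1. The outer inequality in Eq.~(\ref{eq:gap}) is that of Ref.~\onlinecite{JDKP}, Sec.~III\,C. Two ideas also come from there: $\Delta f$ must fall from $R\ln2$ to zero at a bounded rate, and a long cycle can be cut into pieces by GKS inequalities. We avoid the duality of infinite-volume states, the lower bound for domain wall tension, and the extraction of subsequences.

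\smallskip\noindent\ref{th:hyp}-2. The range where free and wired random-cluster measures differ was studied in Ref.~\onlinecite{HJL}. A related inequality of Gaboriau~\cite{Gaboriau} bounds from below the change of the mean degree across the non-uniqueness phase, in terms of the first $\ell^2$ Betti number.

\section{Discussion}
\label{sec:discussion}

\subsection{Summary of the results}

Existence of the homological region follows from an estimate for a single bond: a random closed set with no trivial part rarely contains it. The proof uses only Jensen's inequality and the pigeonhole principle, and gives the bound $\sigma/d_G$ throughout the closed region~(\ref{eq:region}). The deductions made from this theorem in Ref.~\onlinecite{JDKP} are unaffected. For hyperbolic tilings, the gap between the critical points follows by comparing closed surfaces with free and wired balls.

\subsection{Open questions}

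\noindent\textbf{1.} Our estimate depends on the disorder only through one moment of the bond weight. Can the condition $2(m-1)\sqrt{p(1-p)}\le1$ in Remark~\ref{th:main}-3 be relaxed for all matrices with row weights at most $m$?

\noindent\textbf{2.} The bound on the integrand in the proof of Theorem~\ref{th:hyp} is crude. How much larger than $R\ln2$ is the actual gap for tilings with small $R$?

\appendix

\section{Proof of Theorem \ref{th:main}}
\label{app:proof}

The lower bound in Eq.~(\ref{eq:main}) follows from Eq.~(\ref{eq:ratio}). To prove the upper bound, call a closed set \emph{reduced} if it has no non-empty trivial subset. A closed subset of a reduced set is reduced, and a non-empty reduced set has at least $d_G$ bonds. Define
\[
P(s)=\sum_{z\text{ reduced}}s^{|z|},\qquad P(0)=1.
\]

\smallskip\noindent(\textbf{i}) \emph{Erase the trivial part.} Given a closed set $x$, choose a maximal trivial subset $y\subseteq x$. Then $z=x\setminus y$ is closed. It is also reduced, since a non-empty trivial subset of $z$ could be added to $y$. The pair $(y,z)$ determines $x$, and $u(x)=u(y)u(z)$. Hence Eq.~(\ref{eq:ratio}) gives
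\begin{equation}
\label{eq:peierls}
e^{n\Delta f_{\mathbf e}}\le\sum_{z\text{ reduced}}u(z).
\end{equation}
By Jensen's inequality and Eq.~(\ref{eq:sigma}), $n[\Delta f_{\mathbf e}]_p\le\ln P(\sigma)$.

\smallskip\noindent(\textbf{ii}) \emph{Bound the probability of one bond.} Fix $0<s\le\sigma$. Draw a reduced set $z$ with probability $s^{|z|}/P(s)$, and put $\pi(a)=\Prob(a\subseteq z)$. Consider a set $a$ with $\pi(a)>0$.

If $a$ is closed, then $z\mapsto z\setminus a$ maps the reduced sets containing $a$ injectively to reduced sets. Hence $\pi(a)\le s^{|a|}$.

If $a$ is not closed, it meets some row of $H$ in an odd number of bonds. This row has at most $m-1$ bonds outside $a$, and every closed $z\supseteq a$ contains one of them. By the pigeonhole principle, one of these bonds, $b'$, satisfies $\pi(a)\le(m-1)\,\pi(a\cup\{b'\})$.

Start from any bond $b$ with $\pi(\{b\})>0$, and add bonds in this way until a closed set $a$ is reached. Since $\pi(a)>0$, the set $a$ lies in a reduced set, so $|a|\ge d_G$. As $(m-1)s\le1$,
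\begin{equation}
\label{eq:bond}
\pi(\{b\})\le(m-1)^{|a|-1}s^{|a|}\le s\,\{(m-1)s\}^{d_G-1}.
\end{equation}

\smallskip\noindent(\textbf{iii}) \emph{Integrate.} The mean size of $z$ is $sP'(s)/P(s)=\sum_b\pi(\{b\})$. By Eq.~(\ref{eq:bond}),
\[
\ln P(\sigma)\le n\int_0^\sigma\{(m-1)s\}^{d_G-1}ds
=\frac{n\sigma\{(m-1)\sigma\}^{d_G-1}}{d_G}.
\]
Together with (\textbf{i}), this is Eq.~(\ref{eq:main}). \hfill$\square$

\end{document}
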